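\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title{A power gain in the planar tube-occupancy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tn}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\bfa}{\mathbf{a}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\begin{document}

\begin{abstract}
How many points fit in the unit square if no tube of width $\delta$ may contain more than $k$ of them? A random construction of A.~Carbery gives $\delta^{-(1 - 1/k)}$ points, and for $k \geq 3$ the known improvements are logarithmic. We show that the exponent $1 - 1/k$ is not optimal for any $k$. For example, there are $n$ points in the unit square such that every strip containing four of them has width at least $cn^{-3/2 + \epsilon}$, where $c,\epsilon > 0$ are absolute constants.
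\end{abstract}

\maketitle

\section{Introduction}

A \emph{tube} $T \subset \R^{2}$ of width $w(T)$ is the closed $w(T)/2$-neighbourhood of a line. For an integer $k \geq 2$ and $0 < \delta \leq 1$, let $M_{k}(\delta)$ be the largest cardinality of a set $P \subset [0,1]^{2}$ such that
\begin{equation}\label{occupancy} |P \cap T| \leq k \qquad \text{for all tubes } T \text{ of width } \delta. \end{equation}
Covering the square by parallel tubes shows that $M_{k}(\delta) \leq 2k/\delta$. Carbery \cite{Ca} asked whether the order $1/\delta$ is attained for some fixed $k$; see also \cite{DZ}. The case $k = 2$ is an older problem of Motzkin and Schmidt, whose history is told in \cite{BG}. Sets satisfying \eqref{occupancy} are also the building blocks in Orponen's solution \cite{Or} of Carbery's problem on the Hausdorff measure of tube sections. The following lower bounds are known.
\begin{itemize}
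\item By choosing points at random and deleting some, Carbery \cite{Ca} obtained $M_{k}(\delta) \gtrsim \delta^{-(1 - 1/k)}$. For $k = 3$ this also follows from Schmidt's work \cite{Sc} on Heilbronn's problem for quadrilaterals.
\item A factor $(\log (1/\delta))^{1/k}$ can be gained. This follows from the theorem of Koml\'os, Pintz and Szemer\'edi \cite{KPS} for $k = 2$, and from that of Lefmann \cite{Le} for all $k$.
\item For $k = 2$ the exponent $1/2$ is not optimal. This follows from the recent power improvement in Heilbronn's triangle problem \cite{Op}. Bhowmick and Gottwald \cite{BG} obtained much larger gains directly: one version of their preprint has the exponent $103/194$, and another has $2/3 - o(1)$.
\end{itemize}
As far as I know, $1 - 1/k$ has remained the best exponent for every $k \geq 3$. We improve it in all these cases.

\begin{thm}\label{main}
For every $k \geq 2$ there are $s > 1 - 1/k$ and $c > 0$ such that
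\begin{displaymath} M_{k}(\delta) \geq c\,\delta^{-s}, \qquad 0 < \delta \leq 1. \end{displaymath}
\end{thm}

In the formulation of Motzkin and Schmidt, the result reads as follows.

\begin{cor}\label{strips}
For every $j \geq 3$ there are $c,\epsilon > 0$ with the following property. For every $n \geq j$, one can place $n$ points in the unit square so that each strip containing $j$ of them has width at least
\begin{displaymath} c\,n^{-\frac{j - 1}{j - 2} + \epsilon}. \end{displaymath}
\end{cor}

The theorem falls well short of answering Carbery's question, since the gain in the exponent is very small. For $k = 2$ it is weaker than \cite{BG}.

Here is an outline of the proof. Suppose that $A$ satisfies \eqref{occupancy}, and replace each of its points by a copy of $A$ of diameter about $\delta$. The new set has $|A|^{2}$ points, but a tube of width $\delta^{2}$ may contain $k$ points from each of $k$ copies. This cannot happen if the chords inside a copy are transversal to the chords joining different copies. Such transversality can be arranged when $A$ lies on a Lipschitz graph, and it can be kept through any number of generations at the cost of one absolute constant per generation. It is therefore enough to find a single set on a Lipschitz graph which beats Carbery's bound by a large constant.

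The logarithm of \cite{KPS,Le} would supply that constant, but those sets do not lie on graphs with bounded Lipschitz constant. Moving to such a graph has a logarithmic price of its own. We will find about $1/\delta$ points on a Lipschitz graph with $O(\log^{3}(1/\delta))$ points in each tube, and selecting from this set would lose far more than the factor $(\log (1/\delta))^{1/k}$ that we hope to win.

To get around this, we use the transversality a second time. We compose three graphs of very different sizes, the outermost having only a polylogarithmic number of points. The tubes which join different outer pieces then contain only $(\log\log (1/\delta))^{O(1)}$ points. Other tubes may be more crowded, but they account for few $(k + 1)$-tuples. The price drops to a power of $\log \log (1/\delta)$, and the gain survives.

We write $X \lesssim Y$ if $X \leq CY$ with a constant $C$ depending only on $k$, and $X \sim Y$ if $X \lesssim Y \lesssim X$. The cardinality of a finite set $A$ is $|A|$.

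\section{Acknowledgements}

Several ideas here are borrowed. Separating the slopes of chords from different generations is the mechanism of the binary construction of Bhowmick and Gottwald \cite{BG}. Logunov and Zakharov \cite{LZ} turned a small gain in a finite configuration into a power gain by self-affine iteration, in a related problem on point--line pairs. The use of independent sets in sparse hypergraphs comes from \cite{KPS,Le}. The martingale in Lemma \ref{graphLemma} is of the kind used by Shmerkin and Suomala \cite{SS}.

\section{Main lemma}

Let $0 < \sigma \leq 1$. A finite set $A \subset [0,1]^{2}$ is a \emph{$\sigma$-graph} if every difference $(u,v)$ of two distinct points of $A$ satisfies
\begin{displaymath} |u| \geq \sigma \qquad \text{and} \qquad \tfrac{1}{2} \leq v/u \leq 2. \end{displaymath}

\begin{lemma}\label{mainLemma}
Fix $k \geq 2$. There are arbitrarily small $\sigma > 0$ for which one can find a $\sigma$-graph $A$ with the following properties.
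\begin{itemize}
\item[(a)] Every tube of width $\sigma$ contains at most $k$ points of $A$.
\item[(b)] $|A| \geq \sigma^{-(1 - 1/k)}(\log (1/\sigma))^{1/(2k)}$.
\end{itemize}
\end{lemma}

We need one result from the literature. A hypergraph is \emph{linear} if two distinct edges share at most one vertex. A set of vertices is \emph{independent} if it contains no edge.

\begin{thm}[Duke, Lefmann and R\"odl \cite{DLR}]\label{DLR}
For every $k \geq 2$ there are $c_{k},D_{k} > 0$ such that the following holds for $D \geq D_{k}$. Every linear $(k + 1)$-uniform hypergraph with $V$ vertices and maximum degree at most $D$ has an independent set of cardinality at least
\begin{displaymath} c_{k}V\left(\frac{\log D}{D}\right)^{1/k}. \end{displaymath}
\end{thm}

\subsection{Composing graphs}\label{compositionSection}

For $1 \leq j \leq m$, let $A_{j}$ be a $\sigma_{j}$-graph. Define
\begin{displaymath} G_{j} := \frac{\sigma_{j}}{100}\begin{pmatrix} 1 & 0 \\ 0 & 1/20 \end{pmatrix}, \qquad L_{j} := G_{1}\cdots G_{j}, \qquad w_{j} := \prod_{i = 1}^{j} \frac{\sigma_{i}}{2000}, \end{displaymath}
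where $L_{0}$ is the identity and $w_{0} = 1$. Thus
\begin{equation}\label{Lj} L_{j}(u,v) = w_{j}\,(20^{j}u,v). \end{equation}
To a word $\bfa = (a_{1},\ldots,a_{m}) \in A_{1} \times \cdots \times A_{m}$ we associate the point
\begin{displaymath} p(\bfa) := \sum_{j = 1}^{m} L_{j - 1}a_{j}. \end{displaymath}
The set $X$ of these points is the \emph{composition} of $A_{1},\ldots,A_{m}$. Two distinct words, or the corresponding points, \emph{split at level $j$} if the words first differ in the $j$th letter.

\begin{lemma}\label{compositionLemma}
The composition has the following properties.
\begin{itemize}
\item[(i)] $X \subset [0,2]^{2}$. If $\bfa$ and $\bfa'$ split at level $j$, then
\begin{displaymath} p(\bfa) - p(\bfa') = L_{j - 1}(u,v), \qquad |u| \geq \sigma_{j}/2, \quad \tfrac{1}{3} \leq v/u \leq 3. \end{displaymath}
In particular, $|X| = |A_{1}| \cdots |A_{m}|$.
\item[(ii)] Let $T$ be a tube of width at most $w_{m}$ with $|X \cap T| \geq 2$. Then all pairs of points of $X \cap T$ split at the same level $j$. The $j$th letters of these points are distinct, and they lie in a single tube of width $\sigma_{j}$.
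\end{itemize}
\end{lemma}

\begin{proof}
For $a \in A_{j}$, the map $z \mapsto a + G_{j}z$ takes $[0,2]^{2}$ into itself. Hence $X \subset [0,2]^{2}$, and for each $j$ we may write
\begin{displaymath} p(\bfa) = \sum_{i < j} L_{i - 1}a_{i} + L_{j - 1}(a_{j} + e), \qquad e \in G_{j}[0,2]^{2} \subset [0,\sigma_{j}/50]^{2}. \end{displaymath}
If $\bfa$ and $\bfa'$ split at level $j$, it follows that $p(\bfa) - p(\bfa') = L_{j - 1}(u,v)$, where
\begin{equation}\label{perturbation} \|(u,v) - (a_{j} - a_{j}')\|_{\infty} \leq \sigma_{j}/50. \end{equation}
The coordinates of $a_{j} - a_{j}'$ have absolute values at least $\sigma_{j}$ and $\sigma_{j}/2$. So the relative changes caused by \eqref{perturbation} are at most $1/50$ and $1/25$, and (i) follows.

For (ii), let $(\alpha,\beta)$ be a unit normal of $T$, and take two points of $X \cap T$ which split at level $j$. By \eqref{Lj}, and since $w_{m} \leq w_{j}$,
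\begin{equation}\label{normal} |20^{j - 1}\alpha u + \beta v| \leq \frac{w_{m}}{w_{j - 1}} \leq \frac{\sigma_{j}}{2000}. \end{equation}
Dividing by $|u|$ gives
\begin{displaymath} |20^{j - 1}\alpha + \beta v/u| \leq \frac{1}{1000}. \end{displaymath}
If $|\beta| < 1/4$, then $|\alpha| > 9/10$ and $|\beta v/u| < 3/4$, contradicting this inequality. So $|\beta| \geq 1/4$, and dividing by $|\beta|$ yields
\begin{equation}\label{level} \frac{1}{4} \leq 20^{j - 1}\frac{|\alpha|}{|\beta|} \leq 4. \end{equation}
Since $20 > 16$, at most one $j$ satisfies \eqref{level}. Thus all pairs in $X \cap T$ split at the same level $j$, and in particular their $j$th letters are distinct.

Finally, the vector $\nu := (20^{j - 1}\alpha,\beta)$ has length at least one. By \eqref{perturbation} and \eqref{normal}, any two of these letters satisfy
\begin{displaymath} \frac{|\nu \cdot (a_{j} - a_{j}')|}{|\nu|} \leq \frac{\sigma_{j}}{2000} + \frac{\sqrt{2}\,\sigma_{j}}{50} \leq \sigma_{j}. \end{displaymath}
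So they lie in a tube of width $\sigma_{j}$ with normal $\nu$.
\end{proof}

\subsection{Graphs with polylogarithmic occupancy}

\begin{lemma}\label{graphLemma}
For every $n \geq 1$ there is a $2^{-n}$-graph $B_{n}$ with $2^{n - 1} \leq |B_{n}| \leq 2^{n}$ such that every tube of width $2^{-n}$ contains $\lesssim n^{3}$ points of $B_{n}$.
\end{lemma}

\begin{proof}
We define random families $\calQ_{j}$ of half-open dyadic squares, starting from $\calQ_{0} = \{[0,1)^{2}\}$. To get $\calQ_{j + 1}$, cut each $Q \in \calQ_{j}$ into four children, and keep one of the two left children and one of the two right children. All choices are uniform and independent. Then $\calQ_{j}$ has exactly one square above each dyadic interval of length $2^{-j}$ in $[0,1)$. Let $\mu_{j}$ be $2^{j}$ times Lebesgue measure on the union of these squares, so that each square has mass $2^{-j}$.

Fix a tube $T$, and put $Y_{j} := \mu_{j}(T)/w(T)$. Conditionally on $\calQ_{j}$, the variable $Y_{j + 1}$ is the sum of the independent variables
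\begin{displaymath} Z_{Q} := \frac{\mu_{j + 1}(T \cap Q)}{w(T)}, \qquad Q \in \calQ_{j}. \end{displaymath}
Every child is kept with probability $1/2$, so their conditional expectations add up to $Y_{j}$. The area of $T \cap Q$ is at most $\sqrt{2} \cdot 2^{-j}w(T)$, so $0 \leq Z_{Q} \leq 3$. For $0 \leq \lambda \leq 1/3$, the inequality $e^{x} \leq 1 + x + x^{2}$ on $[0,1]$ gives $e^{\lambda Z_{Q}} \leq 1 + (\lambda + 3\lambda^{2})Z_{Q}$. Therefore
\begin{displaymath} \E[e^{\lambda Y_{j + 1}} \mid \calQ_{j}] \leq e^{(\lambda + 3\lambda^{2})Y_{j}}. \end{displaymath}
The numbers $\lambda_{j} := 1/(3(j + 1))$ satisfy $\lambda_{j + 1} + 3\lambda_{j + 1}^{2} \leq \lambda_{j}$. By iteration,
\begin{displaymath} \E[e^{\lambda_{n}Y_{n}}] \leq e^{\lambda_{0}Y_{0}} \leq e^{\sqrt{2}/3} < 2, \end{displaymath}
and Markov's inequality gives
\begin{equation}\label{tail} \tn\{Y_{n} \geq Cn^{2}\} \leq 2e^{-Cn/6}, \qquad C > 0. \end{equation}

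By discretising directions and positions at a small multiple of $2^{-n}$, choose $\lesssim 4^{n}$ tubes of width $10 \cdot 2^{-n}$ with the following property. For every tube of width $2^{-n}$, all the dyadic squares of side $2^{-n}$ in $[0,1)^{2}$ which meet it lie in one of the chosen tubes. Apply \eqref{tail} to the chosen tubes, with a large absolute constant $C$. The union bound gives an outcome in which every tube of width $2^{-n}$ meets $\lesssim n^{2}$ squares of $\calQ_{n}$. Fix this outcome, and write the lower left corners of these squares as
\begin{displaymath} (x,f(x)), \qquad x \in 2^{-n}\Z \cap [0,1). \end{displaymath}

Next we make $f$ Lipschitz. Discard $x$ if, for some $1 \leq j \leq n$, it is closer than $2^{-j}/(2n)$ to the right endpoint of the half-open dyadic interval of length $2^{-j}$ containing it. For fixed $j$, this distance takes each of the values $i2^{-n}$, $1 \leq i \leq 2^{n - j}$, equally often. So each $j$ removes a proportion at most $1/(2n)$, and at least $2^{n - 1}$ points remain.

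Let $x < x'$ be two remaining points, and let $2^{1 - j}$ be the length of the smallest dyadic interval containing both. Then $|f(x') - f(x)| \leq 2^{1 - j}$. The points lie in different halves of that interval, so $x' - x \geq 2^{-j}/(2n)$. Hence $f$ is $4n$-Lipschitz on the remaining set.

Let $B_{n}$ be the image of the remaining corners under the map
\begin{displaymath} (x,y) \mapsto \left(x,\ \frac{3x}{4} + \frac{y}{16n}\right). \end{displaymath}
It lies in $[0,1]^{2}$ and its chords have slopes in $[1/2,1]$, so it is a $2^{-n}$-graph. The inverse map has norm $\lesssim n$. The preimage of a tube of width $2^{-n}$ is therefore covered by $\lesssim n$ tubes of width $2^{-n}$, each containing $\lesssim n^{2}$ corners.
\end{proof}

\subsection{Proof of Lemma \ref{mainLemma}}

Let $n$ be a large integer, and set
\begin{displaymath} n_{1} := \lceil 3k\log_{2} n \rceil, \qquad n_{2} := n, \qquad n_{3} := 2k^{2}n, \qquad N := 2^{n_{1} + n_{2} + n_{3}}. \end{displaymath}
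Let $X$ be the composition of $B_{n_{1}},B_{n_{2}},B_{n_{3}}$, with $\sigma_{j} = 2^{-n_{j}}$. Then
\begin{displaymath} N/8 \leq |X| \leq N \qquad \text{and} \qquad w_{3} = 2000^{-3}/N. \end{displaymath}
Put $\delta := w_{3}/2$, and call a $(k + 1)$-element subset of $X$ an \emph{edge} if it lies in a tube of width $\delta$. We are looking for a large independent set in this hypergraph.

By Lemma \ref{compositionLemma}(ii), all pairs in an edge split at one level, which we call the level of the edge. Edges of level $1$ or $2$ are \emph{coarse}, and edges of level $3$ are \emph{fine}. Lemmas \ref{compositionLemma}(ii) and \ref{graphLemma} also give
\begin{equation}\label{levelOccupancy} |X \cap T| \lesssim n_{j}^{3} \end{equation}
whenever $T$ is a tube of width $2\delta$ containing a pair which splits at level $j$.

\subsubsection*{Counting edges}
An edge $S$ lies in a rectangle with sides $\delta$ and $\operatorname{diam} S$. A triangle in a rectangle covers at most half of its area. So, for distinct $p,p' \in S$, and with $\ell$ denoting the line through them,
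\begin{equation}\label{altitude} \operatorname{dist}(z,\ell) \leq \delta\,\frac{\operatorname{diam} S}{|p - p'|}, \qquad z \in S. \end{equation}
In particular, $S$ lies in the tube of width $2\delta$ around the line through a farthest pair of its points.

The numbers of pairs which split at levels $1$, $2$ and $3$ are $\lesssim N^{2}$, $\lesssim 2^{-n_{1}}N^{2}$ and $\lesssim 2^{-n_{1} - n}N^{2}$, respectively. By \eqref{levelOccupancy}, a pair which splits at level $j$ is a farthest pair of $\lesssim n_{j}^{3(k - 1)}$ edges. Write
\begin{displaymath} t := n_{1}^{3(k - 1)} \sim (\log n)^{3(k - 1)}. \end{displaymath}
Since $2^{n_{1}} \geq n^{3k}$ and $n_{2} \sim n_{3} \sim n$, we obtain
\begin{equation}\label{edgeCount} \#\{\text{coarse edges}\} \lesssim tN^{2}, \qquad \#\{\text{fine edges}\} \lesssim 2^{-n}N^{2}. \end{equation}

Call two distinct coarse edges an \emph{overlap} if they share at least two points. By Lemma \ref{compositionLemma}(i), two points $p,p'$ of a coarse edge satisfy $|p - p'| \gtrsim 2^{-n_{1} - n}$. By \eqref{altitude}, all the edges containing $p$ and $p'$ then lie in a single tube of width $\lesssim 2^{n_{1} + n}\delta$. Covering it by tubes of width $2\delta$ and using \eqref{levelOccupancy}, we see that it contains $\lesssim 2^{n_{1} + n}n^{3}$ points of $X$. Hence
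\begin{equation}\label{overlapCount} \#\{\text{overlaps}\} \lesssim tN^{2}\left(2^{n_{1} + n}n^{3}\right)^{k - 1} \lesssim 2^{kn}N^{2}. \end{equation}
The last step uses that $t$ and $2^{n_{1}}$ grow at most polynomially in $n$.

\subsubsection*{Selecting points}
Keep each point of $X$ independently with probability
\begin{displaymath} q := 2^{n/(2k)}N^{-1/k}. \end{displaymath}
Note that $Nq^{k} = 2^{n/2}$ and $Nq \to \infty$. Since $N \geq 2^{2k^{2}n + n}$, we also have $q \leq 2^{-2kn}$. An overlap involves at least $k + 2$ points. So, by \eqref{edgeCount} and \eqref{overlapCount}, the expected numbers of surviving objects are as follows:
\begin{align*}
\text{coarse edges:} \quad & \lesssim tN^{2}q^{k + 1} = t\,2^{n/2} \cdot Nq,\\
\text{fine edges:} \quad & \lesssim 2^{-n}N^{2}q^{k + 1} = 2^{-n/2} \cdot Nq,\\
\text{overlaps:} \quad & \lesssim 2^{kn}N^{2}q^{k + 2} \leq 2^{n/2 - kn} \cdot Nq.
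\end{align*}
By Chebyshev's inequality, at least $Nq/16$ points survive with probability tending to one. Together with Markov's inequality, this shows that for large $n$ there is an outcome with
\begin{itemize}
\item at least $Nq/16$ points,
\item $\lesssim t\,2^{n/2}Nq$ coarse edges, and
\item at most $Nq/64$ fine edges and overlaps in total.
\end{itemize}

Fix such an outcome. Delete one point from each fine edge and from each overlap. Then delete all points which lie in more than $D := Ct\,2^{n/2}$ remaining edges. If $C$ is large enough in terms of $k$, this second step removes at most $Nq/64$ points. At least $Nq/32$ points remain, and the edges among them form a linear hypergraph of maximum degree at most $D$.

Theorem \ref{DLR} now gives a set $I \subset X$ which contains no edge and satisfies
\begin{equation}\label{sizeI} |I| \gtrsim Nq\left(\frac{\log D}{D}\right)^{1/k} \gtrsim N^{1 - 1/k}\left(\frac{n}{t}\right)^{1/k} \gtrsim N^{1 - 1/k}\,\frac{n^{1/k}}{(\log n)^{3}}. \end{equation}

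\subsubsection*{Conditions (a) and (b)}
By Lemma \ref{compositionLemma}(i), the chords of $I$ have slopes in $(0,3]$ and horizontal lengths at least $w_{3} = 2\delta$. Let $A$ be the image of $I$ under the map
\begin{displaymath} (x,y) \mapsto \left(\frac{x}{4},\ \frac{x}{4} + \frac{y}{12}\right), \end{displaymath}
and let $\sigma := \delta/20$. Then $A \subset [0,1]^{2}$, and its chords have slopes in $[1,2]$ and horizontal lengths at least $\delta/2$. So $A$ is a $\sigma$-graph.

The inverse map has norm less than $20$. Hence the preimage of a tube of width $\sigma$ lies in a tube of width $\delta$, which contains at most $k$ points of $I$. This proves (a). Since $1/\sigma \sim N$ and $\log(1/\sigma) \sim n$, condition (b) follows from \eqref{sizeI} for all large $n$. \qed

\section{Proof of Theorem \ref{main}}

It remains to compose one set from the main lemma with itself.

\begin{proof}[Proof of Theorem \ref{main}]
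Use Lemma \ref{mainLemma} to fix $\sigma$ and $A$, with $\sigma$ so small that $(\log(1/\sigma))^{1/(2k)} \geq 2000$. Put $\theta := \sigma/2000$, and define $s$ by $|A| = \theta^{-s}$. Then
\begin{displaymath} \theta^{-s} = |A| \geq 2000\,\sigma^{-(1 - 1/k)} > \theta^{-(1 - 1/k)}, \end{displaymath}
so $s > 1 - 1/k$.

Let $X_{m}$ be the composition of $m \geq 1$ copies of $A$. By Lemma \ref{compositionLemma}(i), it consists of $\theta^{-ms}$ points of $[0,2]^{2}$. Suppose that a tube of width $w_{m} = \theta^{m}$ contained $k + 1$ of them. Then Lemma \ref{compositionLemma}(ii) would give $k + 1$ distinct points of $A$ in a tube of width $\sigma$, contrary to Lemma \ref{mainLemma}(a). Scaling $X_{m}$ by $1/2$, we conclude that
\begin{displaymath} M_{k}(\theta^{m}/2) \geq \theta^{-ms}. \end{displaymath}
This also holds for $m = 0$.

Given $0 < \delta \leq 1/2$, choose $m \geq 0$ with $\theta^{m + 1} < 2\delta \leq \theta^{m}$. Since $M_{k}$ is non-increasing,
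\begin{displaymath} M_{k}(\delta) \geq \theta^{-ms} \geq (\theta/2)^{s}\delta^{-s}. \end{displaymath}
For $\delta > 1/2$ the right hand side is less than one, so the theorem holds with $c = (\theta/2)^{s}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{strips}]
Take $k = j - 1$ in the construction above, and let $m$ be the least integer with $\theta^{-ms} \geq n$. Keep any $n$ points of $\tfrac{1}{2}X_{m}$. A strip containing $j$ of them has width greater than $\theta^{m}/2 \geq (\theta/2)n^{-1/s}$, and $1/s < k/(k - 1) = (j - 1)/(j - 2)$.
\end{proof}

\section{Open problems}

\begin{itemize}
\item Let $s_{k}$ be the supremum of the exponents $s$ for which $M_{k}(\delta) \gtrsim \delta^{-s}$. We have shown that $1 - 1/k < s_{k} \leq 1$. Is $s_{k} = 1$ for some $k$? Does $k(1 - s_{k})$ at least stay below some constant smaller than one?
\item In $\R^{d}$, the random construction gives the exponent $(d - 1)(1 - 1/k)$. Can it be improved for every $k$, for a fixed $d \geq 3$? Lemma \ref{compositionLemma} has no direct analogue there, because two hyperplanes always have a direction in common.
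\item Does Corollary \ref{strips} hold with the area of the convex hull of the $j$ points in place of the width of the strip? For $j = 3$ this is the result of \cite{Op}. Our sets do not answer the question, since their last generation consists of very small clusters.
\end{itemize}

\begin{thebibliography}{KPS}

\bibitem[BG]{BG} K. Bhowmick and K. K. Gottwald, \emph{On the Motzkin--Schmidt strip problem}, arXiv:2612.09811.

\bibitem[Ca]{Ca} A. Carbery, \emph{Large sets with limited tube occupancy}, J. London Math. Soc. (2) \textbf{79} (2009), 529--543.

\bibitem[DZ]{DZ} C. Demeter and R. Zhang, \emph{On the $N$-set occupancy problem}, arXiv:2403.10678.

\bibitem[DLR]{DLR} R. A. Duke, H. Lefmann and V. R\"odl, \emph{On uncrowded hypergraphs}, Random Structures Algorithms \textbf{6} (1995), 209--212.

\bibitem[KPS]{KPS} J. Koml\'os, J. Pintz and E. Szemer\'edi, \emph{A lower bound for Heilbronn's problem}, J. London Math. Soc. (2) \textbf{25} (1982), 13--24.

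\bibitem[Le]{Le} H. Lefmann, \emph{Distributions of points in the unit square and large $k$-gons}, European J. Combin. \textbf{29} (2008), 946--965.

\bibitem[LZ]{LZ} A. Logunov and D. Zakharov, \emph{A fractal-like configuration of point-line pairs for the minimal distance problem}, preprint (2025).

\bibitem[Op]{Op} OpenAI, \emph{A power improvement in the Heilbronn triangle lower bound}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem[Or]{Or} T. Orponen, \emph{On the tube-occupancy of sets in $\R^{d}$}, arXiv:1311.7340.

\bibitem[Sc]{Sc} W. M. Schmidt, \emph{On a problem of Heilbronn}, J. London Math. Soc. (2) \textbf{4} (1971/72), 545--550.

\bibitem[SS]{SS} P. Shmerkin and V. Suomala, \emph{Sets which are not tube null and intersection properties of random measures}, arXiv:1204.5883.

\end{thebibliography}

\end{document}
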